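\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Universality without anti-concentration]{Roots of random trigonometric polynomials: universality without anti-concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Angst, Nguyen and Poly that a random trigonometric polynomial of degree $n$ with $m_n$-dependent coefficients has on average $(2/\sqrt3+o(1))\,n$ real zeros per period. The proof needs no anti-concentration estimate. A derivative of large fixed order reveals, through its sign changes, almost all of the $2n$ zeros that its degree allows, and by Rolle's theorem this leaves no room for large clusters of zeros of the polynomial itself. A two-dimensional Central Limit Theorem with no rate is then enough. The argument covers every range of dependence $m_n=o(\sqrt n)$, as well as functionals of stationary Gaussian sequences with no smoothness assumption on the spectral density.
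\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Real zeros and universality}
A trigonometric polynomial of degree $n$ with independent standard Gaussian coefficients has on average about $2n/\sqrt3$ real zeros per period, as was shown by Dunnage \cite{Dun66} for cosine polynomials. Flasche \cite{Fla17} proved this asymptotics for all centered i.i.d.\ coefficients with unit variance, and the local statistics of the zeros are universal as well \cite{IKM16}. Stationary Gaussian coefficients were treated in \cite{ADP19,APP22}, where the Kac--Rice formula is available.

\medskip
Coefficients which are both dependent and non-Gaussian were first handled by Angst, Nguyen and Poly \cite{ANP24}. They prove a functional Central Limit Theorem at scale $1/n$, and then show that the number of zeros in a window of that size is uniformly integrable. The second step is the hard one. It combines a quantitative Central Limit Theorem for $m$-dependent sums with a stretched exponential small-ball estimate, obtained by decoupling and Tur\'an's lemma. Small-ball estimates play the same role in \cite{Fla17}, in the recent work \cite{APP26}, and in the short proof by Michelen and Yakir \cite{MY25} of local universality for Kac polynomials with independent coefficients.

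\medskip
The purpose of this note is to show that, for the expected number of real zeros, this step can be replaced by a few lines of counting. This leads to an elementary and self-contained proof of the main theorems of \cite{ANP24}, under weaker hypotheses.

\subsection{Model and notations}
On a probability space $(\Omega,\mathcal F,\mathbb P)$, let $(a_{k,n})_{k,n\ge1}$ and $(b_{k,n})_{k,n\ge1}$ be two independent arrays of real random variables, and set
\[
f_n(t):=\sum_{k=1}^n a_{k,n}\cos(kt)+b_{k,n}\sin(kt).
\]
We write $\cN(f,I)$ for the number of distinct zeros of $f$ in an interval $I$. By convention, all zero counts of the null function are equal to $0$. Norms, Fourier coefficients and convolutions on the circle refer to the measure $dx/2\pi$. Our hypotheses are the following.

\medskip
\begin{enumerate}
\item[\bf(H.1)] The variables $a_{k,n}$ and $b_{k,n}$ are centered with unit variance, and the family of their squares is uniformly integrable.
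\item[\bf(H.2)] For each $n$, there is an even density $\psi_n$ on the circle such that, for all $k,l\geq 1$,
\[
\E[a_{k,n}a_{l,n}]=\E[b_{k,n}b_{l,n}]=\rho_n(k-l):=\frac1{2\pi}\int_0^{2\pi}e^{i(k-l)x}\psi_n(x)\,dx .
\]
\item[\bf(H.3)] The sequence $(\psi_n)$ converges in $L^1$ to a function $\psi$ which is positive almost everywhere.
\end{enumerate}

\medskip\noindent
A sequence is called $m$-dependent if any two subfamilies whose index sets are at distance greater than $m$ are independent.

\subsection{Main results}

\begin{theorem}\label{thm.mdep}
Assume (H.1)--(H.3). If, for each $n$, the sequences $(a_{k,n})_k$ and $(b_{k,n})_k$ are $m_n$-dependent, with $m_n=o(\sqrt n)$, then
\begin{equation}\label{eq.main}
\frac{\E\left[\cN(f_n,[0,2\pi])\right]}{n}\xrightarrow[n\to+\infty]{}\frac2{\sqrt3}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{ANP24} assumes bounded moments of order $2+\eta$, uniform convergence of $\psi_n$ to a limit with positive infimum, and $m_n=O(n^\gamma)$ with $\gamma<\gamma_0(\eta)=\frac{\eta}{2(5+7\eta)}$. It is therefore contained in Theorem \ref{thm.mdep}, which shows that one can take $\gamma_0=1/2$ for every $\eta>0$. This is larger than the value $\frac{\eta}{2(1+\eta)}$ suggested there as a likely threshold. We make no claim about the optimality of $1/2$.
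\end{remark}

The same proof applies to a model with an infinite range of dependence.

\begin{theorem}\label{thm.gauss}
Let $(G_k)$ be a stationary sequence of standard Gaussian variables with a spectral density $\psi_G$ which is positive almost everywhere. Let $H$ be a function such that $H(G_1)$ has a finite and non-zero variance. If $(a_{k,n})_k=(a_k)_k$ and $(b_{k,n})_k=(b_k)_k$ are independent copies of $(H(G_k))_k$, then \eqref{eq.main} holds.
\end{theorem}

This contains the second main theorem of \cite{ANP24}, where $\psi_G$ is smooth and positive and $H$ has a moment of order $2+\eta$.

\subsection{Strategy of the proof}
Let $X$ be uniform on $[0,2\pi]$ and independent of the coefficients. We denote by $\E_X$ the expectation over $X$ alone, by $\bP$ the joint law of $X$ and the coefficients, and by $\bE$ the expectation under $\bP$. Set
\[
Y_n(t):=\frac{f_n(X+t/n)}{\sqrt{n\,\psi(X)}},\qquad t\in[0,\pi].
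\]
The arc $[X,X+\pi/n]$ covers any given point of the circle with probability $1/2n$. Hence, for every $p\geq0$,
\begin{equation}\label{eq.rep}
\E_X\left[\cN(Y_n^{(p)},[0,\pi])\right]=\frac{\cN(f_n^{(p)},[0,2\pi))}{2n},
\end{equation}
and the same identity holds when zeros are counted with multiplicity.

\medskip
The key point is that the right hand side of \eqref{eq.rep} never exceeds $1$. On the other hand, for large $p$ the spectrum of $Y_n^{(p)}$ is concentrated near the frequency $1$, so that $Y_n^{(p)}(0)$ and $Y_n^{(p)}(\pi)$ have opposite signs with probability close to $1$. The zero forced by this sign change thus accounts for almost all of the expected number of zeros of $Y_n^{(p)}$. By Rolle's theorem $Y_n$ has at most $p$ more zeros than $Y_n^{(p)}$, and uniform integrability follows. It only remains to count the sign changes of $Y_n$ along a fine grid.

\medskip
Several ingredients are borrowed. The random window and the identity \eqref{eq.rep} come from Angst and Poly \cite{AP21}, after Salem and Zygmund \cite{SZ54}, and are also the starting point of \cite{ANP24}. The comparison of zeros with sign changes goes back to \cite{EO56,IM71}, and we use it much as Flasche \cite{Fla17} does. Both \cite{Fla17} and \cite{ANP24} apply Rolle's theorem to high derivatives, but they do so in combination with small-ball estimates. The fact that high derivatives of Gaussian trigonometric polynomials have mostly real, nearly equally spaced zeros was studied by Farmer and Yerrington \cite{FY06}. What we have not found in the literature is the use of this saturation of the degree bound to obtain uniform integrability (Proposition \ref{prop.ui}). Finally, our Central Limit Theorem is proved by Bernstein's blocks \cite{Ber27}, with the kernel representation of the variance from \cite{APP22}. That a second moment suffices at a typical frequency is known for stationary sequences from Peligrad and Wu \cite{PW10}.

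\medskip
Section \ref{sec.clt} contains the Central Limit Theorem. Section \ref{sec.ui} contains the counting argument and completes the proof of Theorem \ref{thm.mdep}. Theorem \ref{thm.gauss} is proved in Section \ref{sec.gauss}.

\section{A Central Limit Theorem at a random point}\label{sec.clt}

To treat both models at once, we work under the following approximation property.

\medskip
\begin{enumerate}
\item[\bf(B)] There are integers $m_n\geq1$ and reals $A_n\ge1$ with $A_nm_n=o(\sqrt n)$, and for each $n$ two independent, centered, $m_n$-dependent sequences $(\tilde a_{k,n})_k$ and $(\tilde b_{k,n})_k$ on $\Omega$, bounded in absolute value by $A_n$, such that
\[
\max_{k\le n}\E\left[|a_{k,n}-\tilde a_{k,n}|^2+|b_{k,n}-\tilde b_{k,n}|^2\right]\xrightarrow[n\to+\infty]{}0.
\]
\end{enumerate}

\medskip\noindent
The hypotheses of Theorem \ref{thm.mdep} imply (B). Indeed, for a centered variable $a$, the truncation $a^{[A]}:=a\ind_{|a|\le A/2}-\E[a\ind_{|a|\le A/2}]$ is centered and satisfies
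\begin{equation}\label{eq.trunc}
|a^{[A]}|\le A,\qquad \E\left[|a-a^{[A]}|^2\right]\le\E\left[a^2\ind_{|a|>A/2}\right].
\end{equation}
We may suppose that $m_n\geq 1$, and by (H.1) it suffices to truncate all the coefficients at a level $A_n\to+\infty$ such that $A_nm_n=o(\sqrt n)$.

\medskip
Set $c_{k,n}:=a_{k,n}-ib_{k,n}$ and, for a continuous function $g:[0,1]\to\mathbb C$,
\[
W_n(x)=W_n(g,x):=\frac1{\sqrt n}\Re\sum_{k=1}^nc_{k,n}\,g\!\left(\frac kn\right)e^{ikx},\qquad \sigma^2:=\int_0^1|g(u)|^2du.
\]
These sums include all the quantities of interest, since
\begin{equation}\label{eq.deriv}
Y_n^{(p)}(t)=\frac{W_n(g_{p,t},X)}{\sqrt{\psi(X)}},\qquad\text{where}\quad g_{p,t}(u):=(iu)^pe^{itu}.
\end{equation}

\begin{theorem}\label{thm.clt}
Assume (H.1)--(H.3) and (B). For every continuous $g$, the variable $W_n(g,X)/\sqrt{\psi(X)}$ converges in distribution under $\bP$ to a centered Gaussian variable with variance $\sigma^2$.
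\end{theorem}

The next corollary collects all that Section \ref{sec.ui} needs to know about the coefficients.

\begin{corollary}\label{cor.clt}
Under the same hypotheses, the following hold under $\bP$.
\begin{enumerate}
\item[(i)] For every $t$, $Y_n(t)$ converges in distribution to a standard Gaussian variable.
\item[(ii)] For every integer $p\ge0$ and all $s,t$,
\[
\bP\left(Y_n^{(p)}(s)\,Y_n^{(p)}(t)<0\right)\xrightarrow[n\to+\infty]{}\frac1\pi\arccos r_p(t-s),
\]
where $r_p(t):=(2p+1)\int_0^1u^{2p}\cos(tu)\,du$.
\item[(iii)] The variables $M_n:=\max_{[0,\pi]}|Y_n''|$ form a tight sequence.
\end{enumerate}
\end{corollary}

Both proofs use Parseval's identity: for any complex numbers $d_1,\dots,d_n$,
\begin{equation}\label{eq.parseval}
\E_X\left[\Big(\Re\sum_{k=1}^nd_ke^{ikX}\Big)^2\right]=\frac12\sum_{k=1}^n|d_k|^2.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor.clt}]
Point (i) follows from \eqref{eq.deriv} and Theorem \ref{thm.clt}. The map $g\mapsto W_n(g,X)$ is $\mathbb R$-linear. By the Cram\'er--Wold device, the pair $(Y_n^{(p)}(s),Y_n^{(p)}(t))$ therefore converges in distribution to a centered Gaussian pair $(U,V)$ with variances $1/(2p+1)$ and covariance $\Re\int_0^1g_{p,t}\overline{g_{p,s}}$. Its correlation is $r=r_p(t-s)$. Since $UV\neq0$ almost surely, (ii) follows from Sheppard's formula, which states that $UV<0$ with probability $\frac1\pi\arccos r$.

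For (iii), set $S_n:=\sqrt{\psi(X)}\,Y_n$. By \eqref{eq.parseval}, we have $\bE[S_n^{(p)}(t)^2]\le1$ for all $p$ and $t$. Hence
\[
\bE\left[\sqrt{\psi(X)}\,M_n\right]\le\bE\left[|S_n''(0)|+\int_0^\pi|S_n'''(t)|\,dt\right]\le1+\pi,
\]
and we conclude because $\psi(X)>0$ almost surely.
\end{proof}

\subsection{The limit variance}

\begin{lemma}\label{lem.var}
The function $v_n(x):=\E[W_n(x)^2]$ converges to $\sigma^2\psi$ in $L^1$.
\end{lemma}

\begin{proof}
With $w_k:=g(k/n)e^{ikx}$, we have $\sqrt n\,W_n(x)=\sum_k a_{k,n}\Re w_k+b_{k,n}\Im w_k$. By (H.2) and the independence of the two arrays,
\[
v_n(x)=\frac1n\sum_{k,l=1}^n\rho_n(k-l)\,w_k\overline{w_l}=(K_n*\psi_n)(x),
\]
where $K_n(y):=\frac1n\left|\sum_{k=1}^ng(k/n)e^{iky}\right|^2$. This kernel satisfies $\|K_n\|_1\le\|g\|_\infty^2$. For fixed $j$, its Fourier coefficient $\frac1n\sum_{k-l=j}g(k/n)\overline{g(l/n)}$ tends to $\sigma^2$, because $g$ is uniformly continuous. Thus $K_n*Q\to\sigma^2Q$ uniformly for every trigonometric polynomial $Q$. Writing
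\[
v_n-\sigma^2\psi=K_n*(\psi_n-Q)+(K_n*Q-\sigma^2Q)+\sigma^2(Q-\psi),
\]
we get from (H.3) that $\limsup_n\|v_n-\sigma^2\psi\|_1\le2\|g\|_\infty^2\|\psi-Q\|_1$. The last quantity can be made arbitrarily small.
\end{proof}

\subsection{Reduction to independent blocks}

\begin{proof}[Proof of Theorem \ref{thm.clt}]
Let $\ell_n:=\lceil(m_n\sqrt n/A_n)^{1/2}\rceil$, so that $m_n=o(\ell_n)$ and $A_n\ell_n=o(\sqrt n)$. Erase from $\{1,\dots,n\}$ the indices which lie in one of the intervals $(j\ell_n-m_n,j\ell_n]$, $j\geq1$. At most $m_n(n/\ell_n+1)=o(n)$ indices are erased. The remaining ones form blocks of length at most $\ell_n$, at mutual distances greater than $m_n$.

Set $\tilde c_{k,n}:=0$ if $k$ is erased, and $\tilde c_{k,n}:=\tilde a_{k,n}-i\tilde b_{k,n}$ otherwise. Define $\widetilde W_n$ and $\tilde v_n$ in the same way as $W_n$ and $v_n$, with $\tilde c_{k,n}$ in place of $c_{k,n}$. By \eqref{eq.parseval} and (B),
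\begin{equation}\label{eq.approx}
\bE\left[|W_n(X)-\widetilde W_n(X)|^2\right]\le\frac{\|g\|_\infty^2}{2n}\sum_{k=1}^n\E\left[|c_{k,n}-\tilde c_{k,n}|^2\right]\xrightarrow[n\to+\infty]{}0.
\end{equation}
Since $\psi(X)>0$ almost surely, it is enough to prove the theorem for $\widetilde W_n$.

The triangle inequality in $L^2(\mathbb P)$ gives
\[
\left|\sqrt{v_n(x)}-\sqrt{\tilde v_n(x)}\right|^2\le\E\left[|W_n(x)-\widetilde W_n(x)|^2\right].
\]
By \eqref{eq.approx} and Lemma \ref{lem.var}, it follows that $\tilde v_n\to\sigma^2\psi$ in measure. It suffices to prove the claim along a further subsequence of any given subsequence, so we may assume that this convergence holds almost everywhere.

For fixed $x$, the variable $\widetilde W_n(x)$ is a sum of independent centered terms, one for each block, all bounded by $2\|g\|_\infty A_n\ell_n/\sqrt n=o(1)$. Lindeberg's theorem (or Chebyshev's inequality, if $\sigma=0$) then shows that, for almost every $x$ and all $\lambda\in\mathbb R$,
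\[
\E\left[\exp\left(i\lambda\widetilde W_n(x)/\sqrt{\psi(x)}\right)\right]\xrightarrow[n\to+\infty]{}e^{-\lambda^2\sigma^2/2}.
\]
Integrating in $x$, by dominated convergence, completes the proof.
\end{proof}

\section{Uniform integrability and universality}\label{sec.ui}

In this section we deduce \eqref{eq.main} from points (i)--(iii) of Corollary \ref{cor.clt}, with no other assumption on the coefficients. Let $N_n$ be the number of zeros of $Y_n$ in $[0,\pi]$, counted with multiplicity. The following inequality takes the place of the anti-concentration estimates.

\begin{prop}\label{prop.ui}
For all integers $n\geq 1$, $p\ge0$ and every event $B$,
\[
\bE\left[N_n\ind_B\right]\le(p+1)\,\bP(B)+\bP\left(Y_n^{(p)}(0)\,Y_n^{(p)}(\pi)\ge0\right).
\]
\end{prop}

\subsection{Using the degree bound}

\begin{proof}[Proof of Proposition \ref{prop.ui}]
Let $Z$ be the number of zeros of $Y_n^{(p)}$ in $[0,\pi]$, counted with multiplicity, and let $\chi$ be the indicator of the event $\{Y_n^{(p)}(0)Y_n^{(p)}(\pi)<0\}$. Since $f_n$ has no constant term, $f_n^{(p)}$ is the null function only if $f_n$ is, in which case $N_n=Z=\chi=0$. Otherwise $f_n^{(p)}$ has at most $2n$ zeros per period, counted with multiplicity. So \eqref{eq.rep} gives $\bE[Z]\le1$.

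We have $\chi\le Z$ by the intermediate value theorem, and $N_n\le Z+p$ by Rolle's theorem. Therefore
\[
N_n\ind_B\le(Z-\chi)\ind_B+(p+\chi)\ind_B\le Z-\chi+(p+1)\ind_B .
\]
Taking expectations and using $\bE[Z-\chi]\le1-\bE[\chi]$ gives the result.
\end{proof}

By (ii), the last term in Proposition \ref{prop.ui} converges, as $n$ goes to infinity, to
\[
\delta_p:=1-\frac1\pi\arccos r_p(\pi).
\]
As $p$ goes to infinity, the probability measures $(2p+1)u^{2p}du$ on $[0,1]$ concentrate at $u=1$. Hence $r_p(\pi)\to\cos\pi=-1$, and $\delta_p\to0$.

\subsection{Using sign changes}
Fix an integer $L\ge1$ and set $h:=\pi/L$. Let $D_{n,L}$ be the number of indices $0\le j<L$ such that $Y_n(jh)\,Y_n((j+1)h)<0$. Since $r_0(h)=\sin h/h$, point (ii) gives
\[
\lim_{n\to+\infty}\bE[D_{n,L}]=d_L:=\frac1h\arccos\left(\frac{\sin h}h\right).
\]
Moreover $d_L\to1/\sqrt3$ as $L\to+\infty$, because $\sin h/h=1-h^2/6+O(h^4)$.

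\medskip
Consider the event
\[
B_{n,L}:=\left\{M_n>\sqrt L\right\}\cup\bigcup_{j=0}^L\left\{|Y_n(jh)|\le h^2\sqrt L\right\}.
\]
The standard Gaussian density is less than $1/2$, so that by (i),
\[
\limsup_{n\to+\infty}\bP(B_{n,L})\le\varepsilon_L:=\sup_n\bP\left(M_n>\sqrt L\right)+(L+1)h^2\sqrt L .
\]
By (iii), we have $\varepsilon_L\to0$ as $L\to+\infty$.

\medskip
Outside $B_{n,L}$, we claim that $N_n=D_{n,L}$. Indeed, no grid point is then a zero of $Y_n$. If an interval $[jh,(j+1)h]$ contained two zeros, counted with multiplicity, then both $Y_n$ and $Y_n'$ would vanish somewhere in it. This would give $|Y_n'|\le hM_n$ on the interval, and then $|Y_n(jh)|\le h^2M_n\le h^2\sqrt L$, which is excluded. So each interval contains either no zero or one simple zero, and the second case occurs exactly when $Y_n$ has opposite signs at the endpoints. This proves the claim. Since every sign change yields a zero, we obtain in all cases
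\[
D_{n,L}\le\cN(Y_n,[0,\pi])\le N_n\le D_{n,L}+N_n\ind_{B_{n,L}} .
\]

\medskip
Let $e_n:=\bE[\cN(Y_n,[0,\pi])]$. Taking expectations and applying Proposition \ref{prop.ui}, we get for all $L$ and $p$
\[
d_L\le\liminf_{n\to+\infty}e_n\le\limsup_{n\to+\infty}e_n\le d_L+(p+1)\varepsilon_L+\delta_p .
\]
Letting first $L$ and then $p$ go to infinity shows that $e_n\to1/\sqrt3$. By \eqref{eq.rep}, we have $\E[\cN(f_n,[0,2\pi))]=2ne_n$, and including the endpoint $2\pi$ adds at most one zero. This proves \eqref{eq.main}, and hence Theorem \ref{thm.mdep}. \qed

\begin{remark}
The same inequalities show that \eqref{eq.main} also holds when zeros are counted with multiplicity. The method does not recover the small-ball estimates of \cite{ANP24}, nor the bound in $L^{1+\epsilon}$ obtained there for the local number of zeros.
\end{remark}

\section{Extension to functionals of Gaussian sequences}\label{sec.gauss}

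We now prove Theorem \ref{thm.gauss}. By Section \ref{sec.ui}, it is enough to establish points (i)--(iii) of Corollary \ref{cor.clt}. After multiplying $H$ by a constant, we may assume that $H(G_1)$ has unit variance.

\subsection{The centered case}
Suppose first that $\E[H(G_1)]=0$. We check the hypotheses of Corollary \ref{cor.clt}. Condition (H.1) holds because the coefficients are identically distributed.

Let $(\alpha_q)_{q\geq1}$ be the coefficients of $H$ in the orthonormal basis of Hermite polynomials, so that $\sum_q\alpha_q^2=1$. If $\rho_G$ is the covariance function of $(G_k)$, Mehler's formula gives $\E[a_ka_l]=\sum_{q\ge1}\alpha_q^2\,\rho_G(k-l)^q$. Thus (H.2) and (H.3) hold with
\[
\psi_n=\psi:=\sum_{q\ge1}\alpha_q^2\,\psi_G^{*q},
\]
because each convolution power $\psi_G^{*q}$ has norm one in $L^1$ and is positive almost everywhere.

It remains to check (B). Let $(\beta_j)\in\ell^2(\mathbb Z)$ be the Fourier coefficients of $\sqrt{\psi_G}$, which are real because $\psi_G$ is even. If $(\xi_j)_{j\in\mathbb Z}$ are independent standard Gaussian variables, the sequence $\sum_j\beta_j\xi_{k-j}$ has covariance $\rho_G$. Since \eqref{eq.main} depends only on the law of the coefficients, we may assume that this sequence is $(G_k)$ and that $a_k=H(G_k)$. Take $m_n:=\lceil n^{1/4}\rceil$ and $A_n:=n^{1/8}$, and set
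\[
\mathcal F_{k,n}:=\sigma\left(\xi_j,\ |j-k|\le m_n/2\right),\qquad\tilde a_{k,n}:=\E\left[a_k^{[A_n]}\,\Big|\,\mathcal F_{k,n}\right].
\]
The sequence $(\tilde a_{k,n})_k$ is centered, $m_n$-dependent and bounded by $A_n$. By \eqref{eq.trunc},
\[
\|a_k-\tilde a_{k,n}\|_{L^2(\mathbb P)}\le\left\|a_k-\E[a_k\,|\,\mathcal F_{k,n}]\right\|_{L^2(\mathbb P)}+\E\left[a_k^2\ind_{|a_k|>A_n/2}\right]^{1/2}.
\]
The right hand side does not depend on $k$. It tends to zero by the martingale convergence theorem and dominated convergence. Constructing $(b_k)$ and $(\tilde b_{k,n})$ in the same way from an independent copy of $(\xi_j)$ gives (B).

\subsection{Adding a mean}
Suppose now that $\E[H(G_1)]=\mu$, and let $\psi$ be the spectral density associated with $H-\mu$. Passing from $H-\mu$ to $H$ adds to $W_n(g,X)$ the term
\[
\frac{\mu}{\sqrt n}\Re\left[(1-i)\sum_{k=1}^ng\!\left(\frac kn\right)e^{ikX}\right].
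\]
If $g$ is of class $\mathcal C^1$ and $X\notin2\pi\mathbb Z$, summation by parts shows that the sum is bounded in $n$. The added term thus tends to zero almost surely, and the conclusion of Theorem \ref{thm.clt} remains true for such $g$. Only smooth functions $g$ are used in the proof of Corollary \ref{cor.clt}, so (i) and (ii) still hold. So does (iii), since \eqref{eq.parseval} now gives $\bE[S_n^{(p)}(t)^2]\le1+\mu^2$. This completes the proof of Theorem \ref{thm.gauss}. \qed

\end{document}
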